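\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\V}{\mathrm V}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{constr}[theo]{Construction}
\theoremstyle{definition}
\newtheorem{Definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On surfaces with many concurrent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp bound, in every degree, for the multiple points of the configuration of lines on a smooth surface in $\PP^3$ in characteristic zero. The bound is attained exactly by the Fermat surfaces and by five surfaces attached to the Platonic solids.
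\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

This note concerns the points where three or more lines on a surface meet. Let $X\subset\PP^3_\KK$ be a smooth surface of degree $d\geq 3$ over an algebraically closed field $\KK$ of characteristic zero. For $P\in X$ let $r_P$ be the number of lines on $X$ through $P$, and let $t_r$ be the number of points with $r_P=r$. For $d=3$ the triple points are the Eckardt points. Classically there are at most $18$ of them, and only the Fermat cubic has $18$ (see \cite[Ch.~9]{Dol}). We extend this theorem to all degrees.

The lines through $P$ lie in the tangent plane $T_PX$, which leads to the following notion.

\begin{Definition}[Planar points]
Let $m_P$ be the multiplicity of the plane curve $X\cap T_PX$ at $P$, so that $r_P\leq m_P\leq d$. The point $P$ is \emph{planar} if $m_P\geq3$. A planar point is \emph{ordinary} if the tangent cone of $X\cap T_PX$ at $P$ is reduced.
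\end{Definition}

The classical source of surfaces with many lines is the equation
\begin{equation} \label{eq:classical}
\varphi(x_1,x_2)=\varphi(x_3,x_4),
\end{equation}
where $\varphi$ is a binary form with many symmetries. The form $x^d+y^d$ gives the Fermat surface with its $3d^2$ lines. Caporaso, Harris and Mazur \cite{CHM} considered the forms that vanish at the vertices of the Platonic solids:
\begin{equation} \label{eq:platonic}
\begin{gathered}
x(x^3-y^3),\qquad xy(x^4-y^4),\qquad x^8+14x^4y^4+y^8,\\
xy(x^{10}+11x^5y^5-y^{10}),\\
x^{20}+y^{20}-228(x^{15}y^5-x^5y^{15})+494x^{10}y^{10}.
\end{gathered}
\end{equation}
We call the resulting surfaces \emph{Platonic}. The first is Schur's quartic. They contain $64$, $180$, $256$, $864$ and $1600$ lines, and Boissi\`ere and Sarti \cite{BS} proved that these numbers are maximal among surfaces of the shape $\varphi(x_1,x_2)=\psi(x_3,x_4)$. Our main result singles out the Fermat and Platonic surfaces among \emph{all} smooth surfaces, with no assumption on the equation or the automorphisms. Its proof is assembled in Sect.~\ref{s:proof}.

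\begin{theo} \label{thm}
Let $X\subset\PP^3_\KK$ be a smooth surface of degree $d\geq3$.
\begin{itemize}
\item[(a)] One has
\begin{equation} \label{eq:planar}
\sum_{P\in X}(m_P-2)^2\ \leq\ 6d(d-2)^2 .
\end{equation}
If equality holds and all planar points are ordinary, then the Hessian of $X$ is a product of linear forms.
\item[(b)] The lines on $X$ satisfy
\begin{equation} \label{eq:lines}
t_3+4t_4+9t_5+\ldots+(d-2)^2t_d\ \leq\ 6d(d-2)^2 .
\end{equation}
Equality holds if and only if $X$ is projectively equivalent to the Fermat surface or to one of the five Platonic surfaces, of degrees $4$, $6$, $8$, $12$ and $20$.
\end{itemize}
In particular, both bounds are sharp in every degree.
\end{theo}

For instance, a smooth quartic satisfies $t_3+4t_4\leq96$, with equality only for the quartics of Fermat and Schur. In general the theorem gives the following unweighted count.

\begin{cor} \label{cor:triples}
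A smooth surface of degree $d\geq3$ contains at most $d^2(d-1)(d-2)$ triples of concurrent lines. This number is attained exactly by the Fermat surfaces and by Schur's quartic.
\end{cor}

The background is Segre's problem of finding the maximal number of lines on $X$. The answer for $d=4$ is $64$ \cite{Segre,RS64}. For $d=5$ it lies between $85$ \cite{YZ} and $127$ \cite{RS5}, and in general between $3d^2$ and $11d^2-30d+18$ \cite{BR}. We do not solve that problem or improve those bounds. What we settle is its counterpart for the multiple points. These points already matter for quartics. Rams and Sch\"utt \cite{RS2} showed that a quartic with a line $\ell$ of the second kind comes from Segre's construction exactly when every fiber meeting $\ell$ in a single point has Kodaira type $IV$, that is, when each such point has $r_P=4$.

That three concurrent lines force a planar point is classical. Planar points, and their relation to the Hessian and to lines, were studied by \v Sindel\'a\v r \cite{Sin} and Metelka \cite{Met}. Guth and Katz \cite{GK} use that planar points are cut out by polynomials of degree $3d-4$, which gives at most $d(3d-4)^2$ of them by B\'ezout. Points with $r_P=d$ are the star points of Cools and Coppens \cite{CC}. The numbers $t_r$ also enter the study of Harbourne constants, see \cite{Pok}, where they are computed for Schur's quartic.

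The inequality \eqref{eq:planar} comes from the kernel of the Hessian matrix along the parabolic curve (Sect.~\ref{s:bound}). Most of the work lies in the case of equality. There we show that the parabolic curve splits into plane sections (Sect.~\ref{s:planes}), and we recover the equation of $X$ from the lines in which these planes meet (Sect.~\ref{s:axes}).

\medskip

{\em Conventions:} We write $X=\V(F)$. We use the same letter for a non-zero vector $p$ and for the point it defines, and $\partial_p$ denotes the derivative in the direction $p$. For binary forms we put $H_g=g_{xx}g_{yy}-g_{xy}^2$ and $\Jac(u,g)=u_xg_y-u_yg_x$.

\section{The classical construction} \label{s:construction}

We call $X$ \emph{split} if in suitable coordinates it is given by
\begin{equation} \label{eq:split}
\varphi(x_1,x_2)=\psi(x_3,x_4).
\end{equation}
Such a surface is smooth exactly when $\varphi$ and $\psi$ are reduced. We write its points as $P=(a,b)$ with $a,b\in\KK^2$. The lines on split surfaces are known (\cite{CHM}, \cite[Thm.~3.1]{BS}), and we need the following form of their description.

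\begin{lemm} \label{lem:split}
Let $X$ be a smooth surface given by \eqref{eq:split} and let $P=(a,b)\in X$.
\begin{itemize}
\item[(a)] If $a=0$ or $b=0$, then $r_P=d$. There are $2d$ such points.
\item[(b)] If $\varphi(a)\neq0$, then $r_P$ is the number of projectivities of $\PP^1$ that map $\V(\varphi)$ to $\V(\psi)$ and $a$ to $b$.
\end{itemize}
\end{lemm}

\begin{proof}
{\sl (a)} Every line joining a zero of $\varphi$ to a zero of $\psi$ lies on $X$.

{\sl (b)} Regard a line on $X$ through $P$ as a plane in $\KK^2\oplus\KK^2$, with projections $\pi_1,\pi_2$. Then $\varphi\circ\pi_1=\psi\circ\pi_2$. If neither projection were bijective, the plane would be $\KK a\oplus\KK b$, which forces $\varphi(a)=0$. So one side of the equality is a reduced form, and both projections are bijective.

The lines through $P$ are therefore the graphs of the linear maps $\gamma$ with $\psi\circ\gamma=\varphi$ and $\gamma(a)=b$. A projectivity as in the statement has a unique linear lift with $\gamma(a)=b$. This lift satisfies $\psi\circ\gamma=\varphi$, because $\psi(b)=\varphi(a)\neq0$.
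\end{proof}

\begin{constr} \label{constr}
Let $\varphi$ be $x^d+y^d$ or one of the forms \eqref{eq:platonic}. Then the surface \eqref{eq:classical} satisfies $\sum_{r\geq3}(r-2)^2t_r\geq 6d(d-2)^2$.
\end{constr}

\begin{proof}
We may work over $\mathbb C$. The zeros of $\varphi$ are the $d$ vertices of a regular tiling of the Riemann sphere by $n$ polygons with $r$ sides each. For $x^d+y^d$ we have $n=2$ and $r=d$. Euler's formula gives
\begin{equation} \label{eq:euler}
n(r-2)=2(d-2).
\end{equation}
For each ordered pair of face centers there are $r$ rotations of the tiling that carry the first to the second, and there are $d$ points $(a,b)\in X$ lying over the pair. By Lemma~\ref{lem:split} the sum is at least
\[
2d(d-2)^2+n^2d(r-2)^2=6d(d-2)^2. \qedhere
\]
\end{proof}

Once \eqref{eq:lines} is proved, these are all the points with $r_P\geq 3$. Thus the Fermat surface has $t_d=6d$, and the Platonic surfaces have the following numbers.
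$$
\begin{array}{c|ccccc}
d & 4 & 6 & 8 & 12 & 20\\ \hline
t_d & 8 & 12 & 16 & 24 & 40\\
r & 3 & 3 & 4 & 3 & 5\\
t_r & 64 & 384 & 288 & 4800 & 2880
\end{array}
$$

\section{The Hessian matrix along the parabolic curve} \label{s:bound}

Let $\HH$ be the $4\times4$ matrix of second derivatives of $F$, viewed as a symmetric bilinear form. Euler's identity reads
\begin{equation} \label{eq:eulerH}
\HH_Q(Q,\cdot)=(d-1)\,dF_Q .
\end{equation}
For $P\in X$ it shows that the linear space $K_P=\PP(\ker\HH_P)$ lies in $T_PX$ and does not contain $P$.

We call affine coordinates $(x,y,z)$ \emph{adapted} to $P$ if $P$ is the origin, $T_PX=\V(z)$, and $K_P$ lies at infinity. In such coordinates $X$ is a formal graph $z=f(x,y)$, where $f$ has order $m_P$. We put
$$
\II=\begin{pmatrix} f_{xx}&f_{xy}\\ f_{xy}&f_{yy}\end{pmatrix}.
$$
The next lemma collects standard facts.

\begin{lemm} \label{lem:hessian}
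\begin{itemize}
\item[(a)] Near $P$, the restriction of $\HH$ to $X$ is congruent to the direct sum of an invertible $2\times2$ matrix and a unit multiple of $\II$. Hence $\det\HH$ is a unit multiple of $\det\II$, and the $3\times3$ minors of $\HH$ generate the ideal $(f_{xx},f_{xy},f_{yy})$.
\item[(b)] The determinant $\det\HH$ does not vanish identically on $X$. The planar points are the points of $X$ where $\HH$ has rank $2$, and there are finitely many of them.
\end{itemize}
\end{lemm}

\begin{proof}
{\sl (a)} Put $\xi=(x,y,f,1)$ and $e=(0,0,1,0)$, and use the frame $\xi,e,\xi_x,\xi_y$. By \eqref{eq:eulerH}, the vector $\xi$ is orthogonal to $\xi,\xi_x,\xi_y$, while $\HH(\xi,e)=(d-1)F_z$ is a unit. Differentiating $F(\xi)=0$ twice shows that the Gram matrix of $\xi_x,\xi_y$ is $-F_z\cdot\II$. Adding suitable multiples of $\xi$ to $\xi_x$ and $\xi_y$ makes them orthogonal to $e$ and leaves this Gram matrix unchanged.

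{\sl (b)} The Gauss map of $X$ is finite, since it is given by sections of $\OO_X(d-1)$ without common zeros. Its differential has the same rank as $\II$. In characteristic zero that rank is therefore $2$ at a general point, and it is not zero along any curve.
\end{proof}

Thus $\det\HH$ cuts out a divisor
$$
B=\sum_C\mu_C\,C,\qquad \deg B=4d(d-2),
$$
the \emph{parabolic curve} of $X$. At a general point of a component $C$ the matrix $\HH$ has rank $3$. Its kernel extends to a line subbundle $\mathcal K_C$ of the trivial bundle of rank $4$ on the normalization $\tilde C$. We put
$$
\delta_C=-\deg\mathcal K_C\geq0 .
$$
Note that $\delta_C=0$ if and only if $\mathcal K_C$ is spanned by a constant vector.

\begin{prop} \label{prop:bound}
One has
$$
\sum_{P\in X}(m_P-2)^2+\sum_C\mu_C\,\delta_C\ \leq\ 6d(d-2)^2 .
$$
\end{prop}

\begin{proof}
On $\tilde C$ the adjugate of $\HH$ is a symmetric matrix with image in $\mathcal K_C$. It is therefore a non-zero section of $\mathcal K_C^{\otimes2}\otimes\OO(3d-6)$, and it has
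$$
3(d-2)\deg C-2\delta_C
$$
zeros. Its order at a point of $\tilde C$ is the order of a general linear combination $A$ of the $3\times3$ minors of $\HH$. This order is positive only over planar points. Summing over $C$ with the weights $\mu_C$ we get
$$
12d(d-2)^2-2\sum_C\mu_C\,\delta_C=\sum_{P\text{ planar}}\operatorname{i}(B,\V(A);P),
$$
where $\operatorname{i}$ is the intersection multiplicity on $X$. By Lemma~\ref{lem:hessian}~(a), the two curves have multiplicity at least $2(m_P-2)$ and $m_P-2$ at $P$. So each term on the right is at least $2(m_P-2)^2$.
\end{proof}

\section{Technical preliminaries on binary forms} \label{s:binary}

Throughout this section $g(x,y)$ is a reduced form of degree $r\geq3$. Later it will be the tangent cone at an ordinary planar point. For a form $u$ of degree $j$, Euler's identity gives
\begin{gather}
y^2H_g=(r-1)\big(r\,g\,g_{xx}-(r-1)g_x^2\big), \label{eq:Hg}\\
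y\Jac(u,g)=r\,g\,u_x-j\,u\,g_x, \label{eq:Jac}\\
(r-1)\Jac(g_x,g)=yH_g,\qquad (r-1)\Jac(g_y,g)=-xH_g. \label{eq:Jacg}
\end{gather}
In the proofs we may assume $y\nmid g$. Then $y\nmid g_x$, and $g,g_x$ are coprime. By \eqref{eq:Hg}, the forms $g$ and $H_g$ have no common zero.

\begin{lemm} \label{lem:polar}
Let $a$ be a zero of $H_g$ of multiplicity $\mu$.
\begin{itemize}
\item[(a)] The Hessian matrix of $g$ at $a$ has a one-dimensional kernel $\KK p_a$, and $p_a$ is not proportional to $a$. The form $\partial_{p_a}g$ vanishes at $a$ to order exactly $\mu+1$.
\item[(b)] As $a$ runs through the zeros of $H_g$, the vectors $p_a$ span $\KK^2$.
\item[(c)] If $H_g$ has only two distinct zeros, then $g=x^r+y^r$ in suitable coordinates.
\end{itemize}
\end{lemm}

\begin{proof}
The polar map $(g_x:g_y)\colon\PP^1\to\PP^1$ has degree $r-1$ and ramification divisor $\V(H_g)$. The Hessian matrix at $a$ sends $a$ to $(r-1)\,dg_a\neq0$. Hence its kernel is a line $\KK p_a\neq\KK a$, and $\partial_{p_a}g(a)=0$. So $\V(\partial_{p_a}g)$ is the fiber of the polar map through $a$, which proves (a).

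One fiber contributes at most $r-2$ to the ramification divisor, whose degree is $2r-4$. So at least two fibers are ramified, and (b) follows.

In case (c) both zeros are points of total ramification. Take the two vectors $p_a$ as a basis. Then $g_x$ and $g_y$ are $(r-1)$-th powers of independent linear forms. The form $g_{xy}$ is a constant multiple of the $(r-2)$-th power of each, so it vanishes.
\end{proof}

\begin{lemm} \label{lem:jac}
Let $u\neq0$ be a form of degree $j$, where $1\leq j\leq r-1$. If $H_g$ divides $\Jac(u,g)$, then $j=r-1$ and $u$ is a linear combination of $g_x$ and $g_y$.
\end{lemm}

\begin{proof}
If a form $v$ of degree $j$ satisfies $\Jac(v,g)=0$, then $g$ divides $v$ by \eqref{eq:Jac}, so $v=0$. Thus $\Jac(u,g)=wH_g$ with a non-zero form $w$ of degree $j-r+2$, and $j\geq r-2$.

Suppose that $j=r-2$, so that $w$ is a constant. Comparing \eqref{eq:Hg} and \eqref{eq:Jac} modulo $g$, we find that $g$ divides $j\,y\,u-(r-1)^2w\,g_x$. This form has degree $r-1$, so it is zero. That contradicts $y\nmid g_x$.

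Hence $j=r-1$ and $w$ is linear. By \eqref{eq:Jacg} there are $\alpha,\beta\in\KK$ such that $v=u-\alpha g_x-\beta g_y$ satisfies $\Jac(v,g)=0$, and then $v=0$.
\end{proof}

\section{The parabolic curve in the case of equality} \label{s:planes}

In this section and the next we assume that
\begin{equation} \label{eq:cond}
\text{equality holds in \eqref{eq:planar} and all planar points of $X$ are ordinary.}
\end{equation}
By Prop.~\ref{prop:bound}, every component $C$ of $B$ has $\delta_C=0$. So there is a point $p\in\PP^3$ with
\begin{equation} \label{eq:vertex}
p\in K_Q\quad\text{for all }Q\in C .
\end{equation}
We call $p$ the \emph{vertex} of $C$. It lies on all tangent planes of $X$ along $C$, but not on $C$ itself.

In coordinates adapted to a point of $C$, the derivation $\partial_p$ is a constant linear combination of $\partial_x$ and $\partial_y$. The Gram matrix computed in the proof of Lemma~\ref{lem:hessian} shows that
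\begin{equation} \label{eq:vertexlocal}
\partial_pf=0\quad\text{and}\quad \II\cdot p=0\qquad\text{along }C .
\end{equation}
Our aim is to prove that $C$ is a plane section. We start at its general point.

\begin{lemm} \label{lem:generic}
Let $C$ be a component of $B$ with multiplicity $\mu$ and vertex $p$.
\begin{itemize}
\item[(a)] The restriction of $\partial_pF$ to $X$ vanishes along $C$ to order $\mu+1$.
\item[(b)] For $1\leq j\leq\mu+1$ the polynomial $\partial_p^jF$ vanishes on $C$. For $1\leq j\leq\mu$ so do all its first derivatives.
\end{itemize}
\end{lemm}

\begin{proof}
Take coordinates adapted to a general point of $C$, with $\partial_p=\partial_x$. Since $C$ is not a line through $p$, it is given by $x=\chi(y)$. Since $X$ is not a cone, $f_x$ is a unit times $(x-\chi)^k$ for some $k$, and $k\geq2$ by \eqref{eq:vertexlocal}. The point is not planar, so $f_{yy}$ is a unit. Hence $f_{xx}f_{yy}-f_{xy}^2$ has order $k-1$ along $C$. This gives $k=\mu+1$ and proves (a).

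Now $F$ is a unit times $z-f$. Therefore the restriction of $\partial_p^jF$ to $X$ has order at least $\mu+2-j$ along $C$, which gives the first claim of (b). For $j\leq\mu$ this order is at least $2$, so along $C$ we have
$$
d(\partial_p^jF)=c\cdot dF .
$$
As $dF$ vanishes nowhere on $X$, the factor $c$ is a global section of $\OO_C(-j)$. Thus $c=0$.
\end{proof}

We turn to the special points of $B$, beginning with those that are not planar.

\begin{lemm} \label{lem:nonplanar}
Let $P\in B$ be a point that is not planar. Then only one branch of $B$ passes through $P$. If it has multiplicity $\mu$ and vertex $p$, then $\partial_p^{\mu+2}F(P)\neq0$.
\end{lemm}

\begin{proof}
Here $K_P$ is a single point $p$, so $p$ is the vertex of every component through $P$. Take adapted coordinates with $\partial_p=\partial_x$. Let $b=\det\II$, and let $b_0$ be the product of the distinct prime factors of $b$. By Lemma~\ref{lem:generic}~(a), $bb_0$ divides $f_x$. Consequently $b$ divides $f_{xy}$.

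The curve $y=0$ on $X$ is not a branch of $B$, for otherwise \eqref{eq:vertexlocal} would make it a line through $p$. Let $w,w_0\geq1$ be the orders of $b(x,0)$ and $b_0(x,0)$. Since $f_{yy}$ is a unit and $f_{xx}f_{yy}=b+f_{xy}^2$, the series $f_{xx}(x,0)$ has order $w$. Hence $f_x(x,0)$ has order $w+1$. It is divisible by $(bb_0)(x,0)$, so $w_0=1$. Thus there is a single branch, $w=\mu$, and $f(x,0)$ has order $\mu+2$.
\end{proof}

At a planar point we also have to control the derivative of $F$ transversal to $X$. This is the purpose of Lemma~\ref{lem:jac}.

\begin{lemm} \label{lem:planar}
Let $P$ be a planar point, let $r=m_P$, and let $g$ be the leading form of $f$ in adapted coordinates.
\begin{itemize}
\item[(a)] The branches of $B$ at $P$ are smooth, and their tangent directions put them in bijection with the zeros of $H_g$. The branch belonging to a zero $a$ of multiplicity $\mu$ has multiplicity $\mu$ in $B$ and vertex $p_a$.
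\item[(b)] The adapted coordinates can be chosen so that $F_z(x,y,0)$ has no terms of degree $1,\ldots,r-1$.
\end{itemize}
\end{lemm}

\begin{proof}
{\sl (a)} The leading form of $\det\II$ is $H_g$. Let $b_1,\ldots,b_s$ be the equations of the branches tangent to $a$. Denote by $n_i$ the order of $b_i$ and by $\mu_i$ its multiplicity in $B$. Then $\sum\mu_in_i=\mu$.

Along each of these branches, the leading coefficient of $\II$ is a non-zero multiple of the Hessian matrix of $g$ at $a$. By \eqref{eq:vertexlocal} they all have the vertex $p=p_a$. So $\prod b_i^{\mu_i+1}$ divides $\partial_pf$ by Lemma~\ref{lem:generic}~(a). Passing to leading forms and using Lemma~\ref{lem:polar}~(a), we obtain $\sum(\mu_i+1)n_i\leq\mu+1$. Hence $s=1$ and $n_1=1$.

{\sl (b)} Scale $F$ so that $F_z(P)=1$. Then $F(x,y,0)$ has leading form $-g$. Suppose that $F_z(x,y,0)-1$ has a leading form $u$ of degree $j\leq r-1$. Parametrize the branch belonging to $a$ as
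\begin{equation} \label{eq:branch}
(x,y)=\tau a+O(\tau^2),\qquad z=O(\tau^r).
\end{equation}
By Lemma~\ref{lem:generic}~(b), $\partial_p^iF_z$ vanishes on this branch for $1\leq i\leq\mu$. For $i\leq j$ the coefficient of $\tau^{j-i}$ in it is $\partial_p^iu(a)$, and for $i>j$ we have $\partial_p^iu=0$. So $\partial_pu$ vanishes at $a$ to order at least $\mu$. The same holds for $\partial_pg$, and hence for $\Jac(u,g)$.

This applies to every zero $a$, so $H_g$ divides $\Jac(u,g)$. By Lemma~\ref{lem:jac} we have $j=r-1$ and $u=\alpha g_x+\beta g_y$. Substituting $x+\alpha z$ and $y+\beta z$ for $x$ and $y$ removes $u$ and keeps the coordinates adapted.
\end{proof}

We can now write down the equation of a plane that contains $C$.

\begin{prop} \label{prop:planes}
Assume \eqref{eq:cond}.
\begin{itemize}
\item[(a)] Let $C$ be a component of $B$ with multiplicity $\mu$ and vertex $p$. There is a linear form $\lambda$ with $\lambda(p)=1$ such that $C=X\cap\V(\lambda)$. The curve $C$ is smooth, and $\lambda^{\mu+1}$ divides $\partial_pF$.
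\item[(b)] The Hessian $\det\HH$ is a product of powers of these linear forms.
\item[(c)] Let $P$ be a planar point. The planes $\V(\lambda)$ through $P$ have a common line, which is transversal to $X$ at $P$. It is the $z$-axis of Lemma~\ref{lem:planar}~(b).
\end{itemize}
\end{prop}

\begin{proof}
{\sl (a)} Consider
\begin{equation} \label{eq:lambda}
\lambda=\frac{d\,(\partial_p^{\mu+1}F)}{\partial_p^{\mu+2}F}.
\end{equation}
The four components of the numerator have the same degree as the denominator. Hence $\lambda$ is a rational map from $\tilde C$ to the vector space of linear forms. It satisfies $\lambda(p)=1$. By Euler's identity and Lemma~\ref{lem:generic}~(b), its value at a point $Q$ vanishes at $Q$.

We claim that $\lambda$ has no poles. Over the points that are not planar this is Lemma~\ref{lem:nonplanar}. At a planar point take the coordinates of Lemma~\ref{lem:planar}~(b) and a branch \eqref{eq:branch} of $C$. By Lemma~\ref{lem:polar}~(a) we have $\partial_p^{\mu+2}g(a)\neq0$, so the denominator has order exactly $r-\mu-2$ in $\tau$. The $x$- and $y$-components of the numerator have order at least $r-\mu-2$. By the choice of coordinates, the $z$-component has order at least $r-\mu-1$. So three components of $\lambda$ are regular, and the fourth is determined by them through $\lambda(Q)=0$.

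Since $\tilde C$ is complete, $\lambda$ is constant, and $C$ lies in the plane $\V(\lambda)$. This plane does not contain $p$, whereas the tangent planes along $C$ do. So the plane curve $X\cap\V(\lambda)$ is smooth along $C$. Any two components of a plane curve meet, and therefore it equals $C$.

For $1\leq j\leq\mu+1$ the polynomial $\partial_p^jF$ vanishes on $C$ and has degree less than $d$, so it vanishes on $\V(\lambda)$. By Taylor expansion in the direction $p$, the power $\lambda^{\mu+1}$ divides $\partial_pF$.

{\sl (b)} By (a), the row $\HH(p,\cdot)$ is divisible by $\lambda^\mu$, and hence so is $\det\HH$. Each component of $B$ has degree $d$, so
\begin{equation} \label{eq:summu}
\sum_C\mu_C=4(d-2)=\deg(\det\HH).
\end{equation}

{\sl (c)} The orders found in the proof of (a) show that the $z$-component of $\lambda$ vanishes.
\end{proof}

\section{The axes} \label{s:axes}

We keep the assumption \eqref{eq:cond}. We call the planes of Prop.~\ref{prop:planes} \emph{parabolic}, and we call the intersection of two distinct parabolic planes an \emph{axis}. By Lemmas~\ref{lem:polar}~(b) and \ref{lem:planar}~(a), every planar point lies on an axis.

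\begin{lemm} \label{lem:axis}
Let $\Lambda$ be an axis that lies in exactly $n$ parabolic planes.
\begin{itemize}
\item[(a)] The line $\Lambda$ meets $X$ in $d$ distinct planar points $P_1,\ldots,P_d$. They have the same multiplicity $r=m_{P_j}$ and the same line $K=K_{P_j}$, and $K$ is skew to $\Lambda$.
\item[(b)] If $r=d$, then $X$ is split.
\item[(c)] If $n\geq3$, then the tangent cones of the curves $X\cap T_{P_j}X$ at the points $P_j$ all meet $K$ in the same $r$ points.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\V(\lambda_1),\ldots,\V(\lambda_n)$ be the parabolic planes through $\Lambda$, with multiplicities $\mu_i$ and vertices $p_i$.

{\sl (a)} Every point $P\in X\cap\Lambda$ is planar by Lemma~\ref{lem:nonplanar}. By Prop.~\ref{prop:planes}~(c), $\Lambda$ is transversal to $X$ at $P$, and the parabolic planes through $P$ are exactly the planes $\V(\lambda_i)$. Lemma~\ref{lem:planar}~(a) gives
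\begin{equation} \label{eq:muaxis}
\mu_1+\ldots+\mu_n=2m_P-4 ,
\end{equation}
and by Lemma~\ref{lem:polar}~(b) the vertices $p_i$ span $K_P$. So neither $m_P$ nor $K_P$ depends on $P$. The line $K_P$ is skew to $\Lambda$ because it lies in $T_PX$ and avoids $P$.

{\sl (b)} Choose coordinates with $\Lambda=\V(x_1,x_2)$ and $K=\V(x_3,x_4)$. Write $F=\sum_kF_k$, where $F_k$ has degree $k$ in $x_1,x_2$ and degree $d-k$ in $x_3,x_4$. The plane $T_{P_j}X$ is spanned by $P_j$ and $K$. Hence $F_k(x_1,x_2;P_j)=0$ for all $k<r$ and all $j$. There are $d$ points $P_j$, so $F_k=0$ for $0<k<r$. For $r=d$ this leaves $F=F_0(x_3,x_4)+F_d(x_1,x_2)$.

{\sl (c)} In the same coordinates, the tangent cone at $P_j$ is given by the binary form $g_j=F_r(x_1,x_2;P_j)$. The $\lambda_i$ are linear forms in $x_1,x_2$, and by Prop.~\ref{prop:planes}~(a) the power $\lambda_i^{\mu_i+1}$ divides $\partial_{p_i}g_j$ for all $i,j$. It therefore divides $\Jac(g_1,g_j)$. This Jacobian has degree $2r-2$, while \eqref{eq:muaxis} gives
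$$
\sum_{i=1}^n(\mu_i+1)=2r-4+n>2r-2 .
$$
So the Jacobian vanishes, and $g_j$ is proportional to $g_1$.
\end{proof}

The next step is the first one that uses the lines on $X$.

\begin{prop} \label{prop:split}
If equality holds in \eqref{eq:lines}, then \eqref{eq:cond} holds, $r_P=m_P$ at every planar point, and $X$ is split.
\end{prop}

\begin{proof}
By Prop.~\ref{prop:bound} and the inequality $r_P\leq m_P$, equality holds in \eqref{eq:planar} and $r_P=m_P$ at every planar point $P$. The tangent cone at such a point then consists of the lines on $X$ through it. In particular it is reduced, so \eqref{eq:cond} holds. We distinguish two cases.

Suppose first that some axis lies in at least three parabolic planes. Let $Q\in K$ be one of the $r$ points of Lemma~\ref{lem:axis}~(c). The $d$ distinct lines joining $Q$ to $P_1,\ldots,P_d$ lie on $X$. Hence $Q$ is a planar point with $m_Q=d$. Lemma~\ref{lem:axis}~(b), applied to the axis through $Q$, shows that $X$ is split.

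Suppose now that every axis lies in exactly two parabolic planes. Take two parabolic planes $\V(\lambda)$, $\V(\lambda')$ with vertices $p$, $p'$, and a point $P\in X$ on both. By Lemmas~\ref{lem:planar} and \ref{lem:polar}~(c) we may assume that $g=x^r+y^r$ in the coordinates of Lemma~\ref{lem:planar}~(b). By Prop.~\ref{prop:planes}~(c) the two planes are then $\V(x)$ and $\V(y)$, and their vertices correspond to $\partial_x$ and $\partial_y$ respectively. Thus
$$
\lambda(p')=\lambda'(p)=0,\qquad\lambda(p)=\lambda'(p')=1 .
$$
This holds for every pair, so the equations of the parabolic planes are linearly independent. In particular there are at most four of them. By \eqref{eq:summu}, one of them has multiplicity at least $d-2$. At a planar point on this plane the multiplicity equals $r-2$, since $H_g$ is a multiple of $(xy)^{r-2}$. So $r=d$, and Lemma~\ref{lem:axis}~(b) applies again.
\end{proof}

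\section{Proof of Theorem \ref{thm}} \label{s:proof}

\subsubsection*{Proof of Theorem \ref{thm} (a)}
The inequality follows from Prop.~\ref{prop:bound}. The statement about the Hessian is Prop.~\ref{prop:planes}~(b).

\subsubsection*{Proof of Theorem \ref{thm} (b)}
Since $r_P\leq m_P$, the inequality follows from (a). By Construction~\ref{constr}, the Fermat and Platonic surfaces attain it.

Conversely, assume that equality holds. By Prop.~\ref{prop:split}, $X$ is given by an equation \eqref{eq:split}. Then $\HH$ is block diagonal and
$$
\det\HH=H_\varphi(x_1,x_2)\,H_\psi(x_3,x_4).
$$
Let $a$ be any zero of $H_\varphi$ and $b$ any zero of $H_\psi$. By \eqref{eq:Hg} we have $\varphi(a)\neq0$ and $\psi(b)\neq0$, so after rescaling $b$ the point $P=(a,b)$ lies on $X$. It is planar, and it lies on exactly two parabolic planes. By Lemmas~\ref{lem:planar}~(a) and \ref{lem:polar}~(c), both planes have multiplicity $m_P-2=r_P-2$. As $a$ and $b$ were arbitrary, there is one integer $r\geq3$ such that all zeros of $H_\varphi$ and $H_\psi$ have multiplicity $r-2$, and $r_P=r$ at all these points $P$.

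By Lemma~\ref{lem:split}~(b) the forms $\varphi$ and $\psi$ are equivalent, so we may take $\psi=\varphi$. Let $\Gamma\subset\mathrm{PGL}_2(\KK)$ be the finite group that preserves $\V(\varphi)$. The same lemma shows that the zeros of $H_\varphi$ form a single $\Gamma$-orbit, with stabilizers of order $r$. If this orbit has $n$ points, then $n(r-2)=\deg H_\varphi=2(d-2)$, which is \eqref{eq:euler}.

We have $n\geq2$ by Lemma~\ref{lem:polar}~(b). If $n=2$, then $X$ is the Fermat surface by Lemma~\ref{lem:polar}~(c). Let $n\geq3$. In a cyclic or dihedral group, a point with stabilizer of order at least $3$ has an orbit of length at most $2$. So $\Gamma$ is $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, and the possibilities are the following.
$$
\begin{array}{c|ccccc}
\Gamma & \mathfrak A_4 & \mathfrak S_4 & \mathfrak S_4 & \mathfrak A_5 & \mathfrak A_5\\ \hline
(n,r) & (4,3) & (8,3) & (6,4) & (20,3) & (12,5)\\
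d & 4 & 6 & 8 & 12 & 20
\end{array}
$$
The orbits with non-trivial stabilizer have lengths $4,4,6$ for $\mathfrak A_4$, lengths $6,8,12$ for $\mathfrak S_4$, and lengths $12,20,30$ for $\mathfrak A_5$. The set $\V(\varphi)$ is a union of orbits and has $d$ points. In the five cases it is therefore the set of vertices of a tetrahedron, an octahedron, a cube, an icosahedron and a dodecahedron. Thus $X$ is Platonic. \qed

\subsubsection*{Proof of Corollary \ref{cor:triples}}
Put $c_r=\binom r3/(r-2)^2=\frac{r(r-1)}{6(r-2)}$. Then $c_3=c_4<c_5<c_6<\ldots$, so \eqref{eq:lines} gives
$$
\sum_{r\geq3}\binom r3t_r\ \leq\ c_d\cdot6d(d-2)^2=d^2(d-1)(d-2).
$$
For $d\leq4$, equality here is equivalent to equality in \eqref{eq:lines}. For $d\geq5$ it requires in addition that $t_r=0$ for $3\leq r<d$. By the table in Sect.~\ref{s:construction}, only the Fermat surface remains in these degrees. \qed

\begin{rem}
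The classification in Theorem~\ref{thm}~(b) depends on the lines, and does not hold for planar points alone. Let $X$ be a smooth split surface with $H_\varphi$ and $H_\psi$ reduced. Besides its $2d$ points with $m_P=d$, it has $4d(d-2)^2$ planar points lying over the pairs of zeros of $H_\varphi$ and $H_\psi$. So it attains \eqref{eq:planar}, even if $\varphi$ and $\psi$ are not equivalent.
\end{rem}

\begin{rem}
Some assumption on the characteristic is needed. If $q$ is a power of the characteristic, then the Fermat surface of degree $q+1$ has $(q^2+1)(q^3+1)$ points with $r_P=q+1$, which violates \eqref{eq:lines}. See \cite{PRS} for the lines on these surfaces.
\end{rem}

\end{document}
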